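# Critical Properties of the Closing Mott Gap in the Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the low-energy self-consistent problem of the half-filled Hubbard model in infinite dimensions at the interaction $U_{c1}$ where the Mott gap $2g$ closes. For local-moment solutions, unitarity and analyticity force the spectral function to take the form $a\sqrt{\omega^2-g^2}$, so that the critical spectrum is linear. A low-energy expansion then gives $g^2\ln(1/g)\propto U-U_{c1}$, the finite-temperature scaling functions and the spinodal line. We compare these results with the noninteger exponents found numerically and in organic Mott insulators.

PACS numbers: 71.27.+a, 71.30.+h, 71.10.Fd

The limit of large lattice coordination [1,2] is one of the few settings in which the Mott transition can be studied without approximation. At zero temperature its paramagnetic equations have two singular points: the metal disappears at $U_{c2}$, and the insulator survives down to $U_{c1}<U_{c2}$. Moeller, Si, Kotliar and Rozenberg [3] reduced the neighborhood of $U_{c2}$ to a self-consistent Kondo problem. They obtained its scaling functions numerically, using a transformation truncated at order $(D/U)^2$ and clusters of up to ten sites. The same reduction gives a weak-coupling criterion for $U_{c1}$ [4,5], but the critical behavior there has remained unsolved.

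Numerical work indicates that the gap closes continuously at $U_{c1}\approx2.38D$ [6,7]. Eisenlohr, Lee and Vojta [7] identified this point as a candidate for the quantum critical point suggested by resistivity scaling [8,9]. They argued that its spectrum is a power law $|\omega|^r$, with an undetermined and possibly nonuniversal exponent. They measured $r=0.79(3)$ at intermediate frequencies and a gap exponent $z\nu=0.79(5)$, and conjectured $r\approx0.4$ asymptotically.

In this letter we show that $r=1$, and that $z\nu=1/2$ with a logarithmic correction. We obtain the scaling functions analytically, without expanding in $D/U$ or discretizing the bath. The form of the zero-temperature spectrum is proved from two properties of the local-moment phase, stated below as hypotheses. The spin response and the dependence on $U$ and $T$ follow from a low-energy expansion, which is controlled by power counting but is not mathematically rigorous. That the gap does close is taken from Refs. [6,7], and we do not compute $U_{c1}$.

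For a semicircular density of states of half-width $D=2t$, the local problem is the Anderson model [2]

$$
H=\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}+\sum_{k\sigma}V_k(f^\dagger_\sigma c_{k\sigma}+{\rm h.c.})+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12), \tag{1}
$$

whose spectral function $\rho$ must satisfy

$$
\sum_kV_k^2\,\delta(\omega-\epsilon_k)=t^2\rho(\omega). \tag{2}
$$

We set $t=1$. The function $\rho$ is even, and $g\ge0$ denotes the lower edge of its support at positive frequency.

In the insulator the ground state is a spin doublet $|\alpha\rangle$, whose energy we take as zero. The main idea is to keep the matrix structure of the Green function in this doublet, as in Suhl's theory of Kondo scattering [10]. Spin rotation invariance gives

$$
\hat G_{\sigma\alpha,\sigma'\alpha'}(z)=\langle\alpha|f_\sigma\frac1{z-H}f^\dagger_{\sigma'}+f^\dagger_{\sigma'}\frac1{z+H}f_\sigma|\alpha'\rangle
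=G(z)\,\delta_{\sigma\sigma'}\delta_{\alpha\alpha'}+B(z)\,\vec\sigma_{\sigma\sigma'}\cdot\vec\sigma_{\alpha\alpha'}. \tag{3}
$$

Here $G$ is the usual Green function, and $4B(0)V_kV_{k'}$ is the fully dressed Kondo coupling. The singlet and triplet eigenvalues are $G-3B$ and $G+B$. Let $\rho_s,\rho_t\ge0$ be their spectral densities for $\omega>0$. Particle-hole symmetry gives

$$
G(z)=\int_0^\infty\frac{2z\,\rho(\omega)}{z^2-\omega^2}\,d\omega,\qquad
B(z)=\int_0^\infty\frac{2\omega\,b(\omega)}{\omega^2-z^2}\,d\omega, \tag{4}
$$

where $\rho=(\rho_s+3\rho_t)/4$ and $b=(\rho_s-\rho_t)/4$. In particular $|b|\le\rho$.

The outgoing one-electron states are $[c^\dagger_{k\sigma}+V_k(\epsilon_k-H-i0)^{-1}f^\dagger_\sigma]|\alpha\rangle$, with $\epsilon_k>0$. The equation of motion gives $c_{k\sigma}|\alpha\rangle=-V_k(\epsilon_k+H)^{-1}f_\sigma|\alpha\rangle$, so their overlap with $f^\dagger_{\sigma'}|\alpha'\rangle$ is $V_k\hat G(\epsilon_k+i0)$. We separate these states from all other final states in each channel and use Eq. (2). This gives the exact relations

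$$
\rho=\rho\,(|G|^2+3|B|^2)+\rho_{\rm in}, \tag{5}
$$

$$
b=2\rho\,(|B|^2-{\rm Re}\,G^*B)+b_{\rm in}, \tag{6}
$$

with $|b_{\rm in}|\le\rho_{\rm in}$. The inelastic weight $\rho_{\rm in}\ge0$ is that of Ref. [11].

For a symmetric bath vanishing as $|\omega|^r$, the impurity spectrum behaves as $|\omega|^r$ at the local-moment fixed point and as $|\omega|^{-r}$ at the other fixed points [12]. Only the first can be self-consistent [7]. There the Kondo coupling is irrelevant, and each additional vertex costs a positive power of the energy. The leading inelastic process emits three fermions, with an amplitude proportional to $1/(\epsilon_2+\epsilon_3)$ and its permutations. Its weight is at most a constant times

$$
\int d^3\epsilon\;\delta(\omega-\epsilon_1-\epsilon_2-\epsilon_3)\,\frac{\rho(\epsilon_1)\rho(\epsilon_2)\rho(\epsilon_3)}{(\epsilon_2+\epsilon_3)^2}. \tag{7}
$$

We therefore consider solutions with the following two properties, in which $p$, $\Lambda$ and all constants are independent of $g$.

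(a) The densities $\rho_s$ and $\rho_t$ vanish at $\omega=0$ and are Hölder continuous with some exponent $0<p<1$, however small.

(b) For $\omega<\Lambda$ the inelastic weight obeys the bound implied by Eq. (7),

$$
\rho_{\rm in}(\omega)\le C\,\theta(\omega-3g)\,\bar\rho(\omega)\int_0^\omega\bar\rho(x)^2\,\frac{dx}{x},\qquad \bar\rho(\omega)=\max_{[0,\omega]}\rho .
$$

Neither property presupposes a value of $r$ or a scaling form. We now prove that for small $g$, including $g=0$, and for any $\eta>0$, they imply

$$
\boxed{\;\rho(\omega)^2=a^2(\omega^2-g^2)+O(\omega^{3-\eta}),\qquad g\le\omega\le\Lambda .\;} \tag{8}
$$

The amplitude $a$ is bounded above, and $a\ge1/(4\pi)-o(1)$ as $g\to0$. We reduce $\Lambda$ by a fixed factor whenever necessary.

The first step is a global bound. By (a) and Privalov's theorem, $G$ and $B$ are uniformly Hölder continuous in the closed upper half plane and vanish at infinity. Also $G(0)=0$. Suppose that the maximum of $\sqrt3|B|$ exceeded one. It would be attained at a real point, and Eq. (5) would force $\rho=0$ near that point. Then $B$ would be real there and would continue analytically across the axis, contradicting the maximum principle. Hence

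$$
\sqrt3\,|B(z)|\le1\qquad({\rm Im}\,z\ge0). \tag{9}
$$

Next we show that this bound is nearly saturated at the edge. If $g>0$, points with $\rho>0$ and $\rho_{\rm in}=0$ accumulate at $g$. If $g=0$, we choose points $\omega\to0$ at which $\rho=\bar\rho>0$, and there $\rho_{\rm in}/\rho=O(\omega^{2p})$. In both cases Eq. (5) gives

$$
3B(g)^2=1-G(g)^2,\qquad G(g)=O(g^p). \tag{10}
$$

For one choice of sign, $\pm\sqrt3B$ therefore stays within $1/2$ of unity for $|z|\le\Lambda$, and we can define $F=\ln(\pm\sqrt3B)$.

On the real axis $|{\rm Im}F|\le C\rho$. Wherever $\rho>0$, Eq. (5) gives $2\,{\rm Re}F=\ln(1-|G|^2-\rho_{\rm in}/\rho)$. Thus $h={\rm Im}F^2=2\,{\rm Re}F\,{\rm Im}F$ satisfies

$$
|h|\le C\,(\rho|G|^2+\rho_{\rm in}). \tag{11}
$$

This is of third order in small quantities, so $F^2$ is much smoother than $F$. By Schwarz reflection,

$$
F(z)^2=\Phi(z)+\frac1\pi\int_0^\Lambda\frac{2\omega\,h(\omega)}{\omega^2-z^2}\,d\omega, \tag{12}
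$$

where $\Phi$ is even, analytic and uniformly bounded for $|z|\le\Lambda/2$.

We need one estimate for such integrals. Suppose $|h|\le C\omega^k$ with $k\ge p$. For $k<2$ subtract the value at $z=0$, and for $2<k<4$ subtract the $z^2$ term as well. This multiplies the kernel by $z^2/\omega^2$ or $z^4/\omega^4$. The ranges $\omega<|z|/2$ and $\omega>2|z|$ then contribute $O(|z|^k)$. In between, points farther than $|z|^{k/p}$ from $|z|$ contribute $O(|z|^k\ln|z|)$, and Hölder continuity bounds the rest by $O(|z|^k)$. The same splitting in Eq. (4) shows that $\rho\le C\omega^q$, with $p\le q\le1$, implies $G=O(|z|^q\ln|z|)$.

Now suppose that $\rho\le C\omega^q$, which holds for $q=p$. Then $\rho_{\rm in}=O(\omega^{3q})$ and $h=O(\omega^{3q-\eta})$, so

$$
F(z)^2=F(0)^2+O(|z|^k),\qquad k=\min(2,\,3q-\eta).
$$

Equation (10) gives $F(g)^2=O(g^{4q-\eta})$, and hence $F(0)^2=O(g^k)$. It follows that $|F(\omega)|\le C\omega^{k/2}$ for $\omega\ge g$. The coefficient of $\rho$ in Eq. (6) is bounded away from zero, so $\rho\le C(|b|+\rho_{\rm in})\le C\omega^{k/2}$. The exponent $q$ has improved to $\min(1,\,3q/2-\eta/2)$, and after finitely many repetitions it equals one.

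With $q=1$ we have $h=O(\omega^{3-\eta})$. We subtract twice in Eq. (12) and fix the constant at $z=g$. The result is

$$
F(z)^2=c^2(g^2-z^2)+O\!\left(\max(g,|z|)^{3-\eta}\right), \tag{13}
$$

with $c^2$ real and bounded.

It remains to exclude $c=0$. By Eq. (9), $u=1\mp\sqrt3\,{\rm Re}B$ is a positive harmonic function, so its Poisson representation shows that $u(iy)/y$ is nonincreasing. Equation (4) and $\int_0^\infty\rho=1/2$ give $|B(iy)|\le1/(2y)$, whence $u(i\sqrt3)\ge1/2$. For small $y$ we obtain

$$
-F(iy)\ge u(iy)\ge\frac{y}{2\sqrt3}.
$$

Taking $g\ll y\ll1$ in Eq. (13) gives $c\ge1/(2\sqrt3)-o(1)$.

Finally, Eq. (6) and $\pi b={\rm Im}B$ give $\rho=\pm(\sqrt3/2\pi)\,{\rm Im}F+O(\omega^{2-\eta})$. Inserting Eq. (13) into $2({\rm Im}F)^2=|F^2|-{\rm Re}F^2$ proves Eq. (8), with $a=\sqrt3c/2\pi$.

For $g\ll|z|\ll1$ we have $F\simeq icz$, so positivity of $\rho$ selects the upper sign. The dressed Kondo coupling is therefore antiferromagnetic:

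$$
4B(0)=\frac4{\sqrt3}\left[1-\frac{2\pi}{\sqrt3}\,ag+O(g^{2-\eta})\right]. \tag{14}
$$

The gap closes exactly when this coupling reaches $4/\sqrt3$, which is a criterion of the kind used in Refs. [4,5].

The self-energy $\Sigma=z-G-1/G$ follows from Eq. (8). For $g>0$ we have $G'(0)=-2a\ln(1/g)+O(1)$, so the residue of the Mott pole vanishes only as $1/[2a\ln(1/g)]$. For $g=0$ and $\omega>0$,

$$
G\simeq-a\omega\,(2L+i\pi),\qquad
{\rm Im}\Sigma\simeq-\frac{\pi}{a\omega\,(4L^2+\pi^2)},\qquad L=\ln\frac{\Lambda_0}{\omega}, \tag{15}
$$

where $\Lambda_0$ is a nonuniversal scale.

The leading correction at $g=0$ is also universal. Here we use the three-fermion asymptotics $\rho_{\rm in}=\xi\omega^2\rho+O(\omega^{4-\eta})$, with constant $\xi$, in place of the bound (b). By Eq. (5), the function $F+G^2/2+(\pi^2a^2+\xi/2)z^2$ has real part $O(\omega^{3-\eta})$ on the axis. It is real for imaginary $z$, and so equals $icz+O(|z|^{3-\eta})$. To this accuracy ${\rm Im}F=c\omega+\pi\rho\,{\rm Re}G$, while Eq. (6) gives ${\rm Im}F=2\pi\rho\,(1/\sqrt3-{\rm Re}G)$. Equating the two,

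$$
\rho(\omega)\left[1-\frac{3\sqrt3}{2}\,{\rm Re}\,G(\omega)\right]=a\omega+O(\omega^{3-\eta}). \tag{16}
$$

To find the remaining properties we eliminate the states above a fixed cutoff, as in Ref. [3]. This leaves the doublet $\vec S$ coupled to the low-energy part of $\psi_\sigma=\sum_kV_kc_{k\sigma}$. Symmetry allows a single bilinear without derivatives, $J\vec S\cdot\vec s$ with $\vec s=\frac12\psi^\dagger\vec\sigma\psi$. Let $E$ be the largest of $g$, $T$ and the frequency. By Eq. (8) the propagator of $\psi$ falls off as $\tau^{-2}$, so each $J$ vertex costs a factor $E$. Every other operator costs at least $E^2$.

The local spin projects onto $m\vec S$, where $m$ is the ground-state moment in units of its atomic value. We apply the golden rule to $\dot S^z=J(s^xS^y-s^yS^x)$, with $J=4/\sqrt3$. At $T=0$ this gives

$$
\chi''(\omega)=\frac{4\pi m^2}{3\omega^2}\int_0^\omega\rho(\epsilon)\rho(\omega-\epsilon)\,d\epsilon
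\;\xrightarrow{\;g=0\;}\;\frac{2\pi}{9}\,m^2a^2\omega . \tag{17}
$$

The slope is finite, in contrast to its divergence at $U_{c2}$ [3].

At finite temperature, let $Q(\tau)=\langle f_\sigma(\tau)f_\sigma^\dagger(0)\rangle$ for $0<\tau<\beta$, and extend it *periodically*. Its coefficients at the bosonic frequencies $\nu_n=2\pi nT$ are

$$
Q_n=\int_0^\infty\frac{2\omega\,\rho(\omega)\tanh(\omega/2T)}{\omega^2+\nu_n^2}\,d\omega . \tag{18}
$$

By Eq. (2), $Q$ is also the propagator of $\psi$. Write $Q_{12}=Q(\tau_1-\tau_2)$. For ordered times,

$$
\langle s^is^j\rangle=\tfrac12\delta_{ij}Q_{12}^2,\qquad
\langle s^is^js^k\rangle=\tfrac i2\epsilon_{ijk}Q_{12}Q_{23}Q_{31},\qquad
\langle S^iS^jS^k\rangle=\tfrac i8\epsilon_{ijk}.
$$

Up to contact terms and terms of order $E^4$, the impurity partition function is therefore

$$
\ln Z=\ln2+\frac{3J^2}{16}\iint Q_{12}^2+\frac{J^3}{16}\iiint Q_{12}Q_{23}Q_{31}. \tag{19}
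$$

Error estimates from here on omit logarithms.

The impurity propagator is $Q_{\rm out}=(2\beta)^{-1}\delta\ln Z/\delta Q$. Away from $\tau=0$, self-consistency thus requires

$$
Q=\frac{3J^2}{16}\,Q+\kappa\,Q*Q,\qquad\kappa=\frac{3J^3}{32}\to\frac2{\sqrt3},
$$

where $*$ denotes convolution. In frequency space the contact terms add an even polynomial in $\nu_n$. Completing the square and fixing the coefficient of $\nu_n^2$ by Eq. (8), we find

$$
(Q_n-Q^0)^2=\pi^2a^2(\nu_n^2+g^2)+O(E^3). \tag{20}
$$

Here $Q^0$ is a constant, and this equation defines $g^2$ for $T>0$.

By Eq. (18), $Q_n$ decreases with $|\nu_n|$. Hence $Q_n=Q^0-\pi a\sqrt{\nu_n^2+g^2}$ for $n\ne0$, while both roots are allowed for $n=0$. We write $Q_0=Q^0-\pi ag$ and let $g$ take either sign. Inverting Eq. (18) gives the scaling form

$$
\boxed{\;\rho(\omega)=a\,\theta(|\omega|-|g|)\sqrt{\omega^2-g^2}\,\coth\frac{|\omega|}{2T}+4\pi aT|g|\,\theta(-g)\,\delta(\omega).\;} \tag{21}
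$$

The last term stands for a central peak much narrower than $T$.

To relate $g$ to $U$, we match Eq. (21) to the full problem at short times. Let $Q_*$ be the critical solution at $T=0$, and let $n_B$ be the Bose function. We use

$$
\int_g^\infty\sqrt{\omega^2-g^2}\,e^{-\omega\tau}d\omega=\frac{g}{\tau}K_1(g\tau).
$$

For $1\ll\tau\ll1/\max(|g|,T)$, this gives $Q-Q_*\simeq w+\alpha\ln\tau$, with $\alpha=ag^2/2$ and

$$
w=\alpha\left(\ln\frac{|g|}2+\gamma_E-\frac12\right)+2a\int_{|g|}^\infty\sqrt{\omega^2-g^2}\,n_B\,d\omega+2\pi aT|g|\,\theta(-g). \tag{22}
$$

At these and shorter times, $v=Q-Q_*$ obeys the full self-consistency equation linearized at the critical point,

$$
\mathcal Lv=(U-U_{c1})\,\frac{\partial Q_{\rm out}}{\partial U},\qquad \mathcal L=1-\frac{\delta Q_{\rm out}}{\delta Q}.
$$

The nonlinear terms and the explicit temperature dependence enter only at third order in $\max(|g|,T)$.

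The operator $\mathcal L$ is symmetric, since $Q_{\rm out}$ is a derivative of $\ln Z$. By Eq. (20) it reduces at long times to $2\pi\kappa a|\nu|$, where $|\nu|$ acts by multiplication in frequency. The remainder maps $1$ and $\ln\tau$ to functions of order $\tau^{-2}$. Now $|\nu|$ annihilates constants and maps $\frac12\ln(1+\tau^2)$ to $-1/(1+\tau^2)$. For two functions with asymptotics $v_i\simeq w_i+\alpha_i\ln|\tau|$, we therefore have the Green identity

$$
\int_{-\infty}^{\infty}(v_1\mathcal Lv_2-v_2\mathcal Lv_1)\,d\tau=2\pi^2\kappa a\,(w_2\alpha_1-w_1\alpha_2). \tag{23}
$$

Any two solutions at $U=U_{c1}$ thus have proportional pairs $(w,\alpha)$. The allowed triples $(U-U_{c1},w,\alpha)$ cannot fill three dimensions, and must satisfy a linear relation

$$
c_0(U-U_{c1})+c_1w+c_2\alpha=0,
$$

with coefficients independent of $g$ and $T$. We assume $c_0,c_1\ne0$. No symmetry makes either vanish, so this should fail only if a second parameter is tuned. Equation (22) then becomes the equation of state

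$$
\boxed{\;g^2\ln\frac{\Lambda_1}{|g|}-4\int_{|g|}^\infty\sqrt{\omega^2-g^2}\,n_B\,d\omega-4\pi T|g|\,\theta(-g)=K\,(U-U_{c1}).\;} \tag{24}
$$

The constants $\Lambda_1$ and $K$ are nonuniversal, and $K>0$ when the gapped solutions lie above $U_{c1}$, as found in Refs. [6,7].

At $T=0$ we obtain

$$
g\simeq\left[\frac{2K(U-U_{c1})}{\ln[1/(U-U_{c1})]}\right]^{1/2}, \tag{25}
$$

so $z\nu=1/2$. By Eq. (14), the dressed Kondo coupling has the same singularity in $U$.

For $|g|\ll T$, the standard expansion of the Bose integral [13] turns the left side of Eq. (24) into

$$
-\frac{2\pi^2}3T^2+2\pi Tg+L_Tg^2+O(g^4/T^2),\qquad L_T=\ln\frac{\Lambda_1}{4\pi T}+\gamma_E-\frac12,
$$

for either sign of $g$. Its minimum, at $g\simeq-\pi T/L_T$, is the point where the insulator meets a second branch of solutions and disappears. The spinodal line is therefore

$$
U_{c1}(T)\simeq U_{c1}-\frac{\pi^2T^2}{K}\left(\frac23+\frac1{L_T}\right). \tag{26}
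$$

A narrow central peak forms just before this line is reached.

Equations (20) and (24) have the structure found by Miller and Huse and by Ye, Sachdev and Read for the paramagnetic side of infinite-range quantum spin glasses [14]. The use of a cubic Landau functional for the propagator comes from that work. What is new is that Eq. (19) makes the *electron* propagator obey these equations once it is extended periodically. The electron then behaves as a critical boson attached to an inert spin, a factorization akin to that built into slave-rotor approximations [15].

Our results offer an explanation of the exponents measured in Ref. [7]. Equation (16) gives a local slope $d\ln\rho/d\ln\omega\simeq1-3\sqrt3\,a\omega(L-1)$, which approaches one from below. By Eq. (15), the slope of $\ln|{\rm Im}\Sigma|$ is $-1+8L/(4L^2+\pi^2)$. It has a broad maximum at the parameter-free value $-1+2/\pi=-0.36$. The measured value is $-0.37(4)$, which could not be reconciled with $r=0.79$ by a pure power law.

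Likewise, Eq. (24) gives an effective gap exponent $[2-1/\ln(\Lambda_1/g)]^{-1}$. It falls from $0.78$ to $0.60$ as $\Lambda_1/g$ grows from 4 to 20. The numerical fits extend to energies where further corrections matter, so these agreements are only suggestive. Equation (16), whose left side has no adjustable constant, provides a sharper test.

The conductivity also follows. Since $|G|\ll1$, the lattice propagator $(G^{-1}+G-\epsilon_{\bf k})^{-1}$ reduces to $G$ at every momentum. For $g\ge0$, the Kubo formula [2] and Eq. (21) give

$$
\sigma\propto\int\frac{\rho(\omega)^2\,d\omega}{4T\cosh^2(\omega/2T)}=4a^2\int_g^\infty\omega\,n_B(\omega)\,d\omega . \tag{27}
$$

Thus $\sigma\propto T^2$ at $U_{c1}$. Up to logarithms, $\sigma/T^2$ is a function of $T/|U-U_{c1}|^{1/2}$. Organic Mott insulators show scaling with $z\nu$ between $0.5$ and $0.7$ [9], which is compatible with this form. Those data lie above the critical end point, however, whereas our asymptotic regime belongs to the metastable insulator at low temperature.

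In summary, unitarity and self-consistency determine the low-energy spectrum of a local-moment Mott insulator with a small gap, up to one amplitude. The critical exponent is $r=1$, which excludes the conjectured $r\approx0.4$. The gap closes as a square root with a logarithmic correction, and Eqs. (21) and (24) give the finite-temperature scaling in closed form.
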